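# A short proof of the Clouâtre–Hartz theorem on the Gleason–Whitney property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre and Hartz proved that an inclusion $A\subset B$ of unital operator algebras, both admitting Lebesgue decompositions, has the Gleason–Whitney property exactly when the two decompositions are compatible. We give a short proof that uses only the universal representation of a C\*-algebra, the Hahn–Banach theorem and the Cauchy–Schwarz inequality. One further orthogonal projection shows that the decomposition of $A$ need not be assumed, a strengthening that they left open.

## 1. Results and background

Let $W$ be a von Neumann algebra. All subalgebras of $W$ below contain its unit, and they need not be self-adjoint.

Let $X\subset W$ be a subalgebra. A functional on $X$ is *absolutely continuous* if it extends to a weak-\* continuous functional on $W$. These functionals form a subspace $\mathrm{AC}(X)$ of $X^*$. A *Lebesgue decomposition* of $X$ is a linear idempotent $\varphi\mapsto\varphi_a$ on $X^*$, with range $\mathrm{AC}(X)$, such that
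$$\|\varphi\|=\|\varphi_a\|+\|\varphi_s\|,\qquad\text{where }\varphi_s=\varphi-\varphi_a .$$
We call $\varphi$ *singular* if $\varphi_a=0$.

We write $\varphi(y)$ for the pairing of $\varphi\in X^*$ with $y\in X^{**}$. The *Lebesgue projection* $z_X$ is the central projection $z\in X^{**}$ such that $\mathrm{AC}(X)=\{\varphi(\,\cdot\,z):\varphi\in X^*\}$. It is unique, because $1-z$ is then the identity of the algebra $\mathrm{AC}(X)^\perp=X^{**}(1-z)$. We prove its existence below.

Now let $A\subset B\subset W$ be subalgebras. The inclusion $A\subset B$ has the *Gleason–Whitney property* if every norm-preserving extension to $B$ of a functional in $\mathrm{AC}(A)$ lies in $\mathrm{AC}(B)$. Lebesgue decompositions of $A$ and $B$ are *compatible* if
$$(\psi|_A)_a=\psi_a|_A\qquad(\psi\in B^*).$$

**Theorem 1** (Clouâtre–Hartz [CH, Theorem 4.8]). *Suppose that $A$ and $B$ admit Lebesgue decompositions. The following are equivalent.*

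(i) *The inclusion $A\subset B$ has the Gleason–Whitney property.*

(ii) *$z_A=z_B$.*

(iii) *The Lebesgue decompositions of $A$ and $B$ are compatible.*

### Previous work

The only earlier proof I know is the one in [CH]. The later paper [BC] uses the theorem by citing it. That proof has four parts.

- The Lebesgue projections are obtained in [CH, Theorem 3.3] by dualizing $L$-summands to $M$-summands and invoking the classification of $M$-summands in operator algebras ([ER]; [BLM, Theorem 4.8.5]).
- For (i)⇒(ii), one inequality between the projections comes from comparing annihilator ideals. The other comes from compressing states by $z_A$.
- For (ii)⇒(iii), a separate descent result is used [CH, Proposition 3.5].
- For (iii)⇒(i), there is a norm estimate, following Blecher and Labuschagne [BL, Theorem 5.2].

### What is new

**A simpler proof of Theorem 1 (Section 2).** We use no $M$-summands, annihilator ideals or descent result. Instead we construct the Lebesgue projection directly and identify its range: in the universal representation of $W$, it consists of the vectors whose vector functionals are absolutely continuous. The Gleason–Whitney property then says at once that $z_A$ and $z_B$ have the same range.

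The existence of the projection is a known fact, which we reprove in a few lines. The device of testing $\varphi\mapsto\varphi_a(1)$ on states goes back to Smith and Ward [SW]. Our one-line proof of (iii)⇒(i) is the standard one.

**A stronger theorem (Section 3).** The hypothesis on $A$ can be dropped.

**Theorem 2.** *Suppose only that $B$ admits a Lebesgue decomposition. The following are equivalent.*

(i) *The inclusion $A\subset B$ has the Gleason–Whitney property.*

(ii′) *$z_B\in A^{**}$.*

(iii′) *$A$ admits a Lebesgue decomposition compatible with that of $B$.*

The equivalence of (ii′) and (iii′) is [CH, Proposition 3.5]. The implication (i)⇒(ii′) is the "significant strengthening" that the introduction of [CH] states and leaves unproved. To my knowledge it is new. Its proof adapts the Hilbert space proof of the Hoffman–Rossi theorem [HR] given by Blecher, Flores and Zimmer [BFZ, Theorem 2.2], who trace the method to König and Sarason.

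Section 2 does not depend on Section 3, and no result of [CH] is used in either.

## 2. Proof of Theorem 1

Let $W$, regarded as a C\*-algebra, act on the Hilbert space $H$ of its universal representation. Absolute continuity still refers to the original weak-\* topology of $W$. Put
$$\omega_{\xi,\eta}(y)=\langle y\xi,\eta\rangle,\qquad \omega_\xi=\omega_{\xi,\xi}.$$
We use two textbook facts [T, §§III.2, III.4].

- The states span $W^*$. Every state of $W$ has the form $\omega_\xi|_W$, and every bounded functional has the form $\omega_{\xi,\eta}|_W$.
- The bidual $W^{**}$ is isometrically identified with the weak operator closure of $W$. The pairing of $y\in W^{**}$ with $\omega_{\xi,\eta}|_W$ is $\langle y\xi,\eta\rangle$.

By Hahn–Banach, the first fact also holds for every subalgebra $X$, where a *state* is a functional $\rho$ with $\rho(1)=\|\rho\|=1$. The weak-\* topology of $W^{**}$ is the weak operator topology, so $X^{**}$ is the weak operator closure of $X$. It is an algebra of operators on $H$, and this is its usual (Arens) product.

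**Lemma.** *Suppose that $X$ admits a Lebesgue decomposition, and define $z\in X^{**}$ by $\varphi(z)=\varphi_a(1)$. Then $z$ is the Lebesgue projection of $X$, and*
$$\varphi_a(y)=\varphi(yz)=\varphi(zy)\qquad(\varphi\in X^*,\ y\in X^{**}),\tag{1}$$
$$zH=\{\xi\in H:\ \omega_\xi|_X\in \mathrm{AC}(X)\}.\tag{2}$$

*Proof.* Both $z$ and $1-z$ are contractions, since $|\varphi_a(1)|$ and $|\varphi_s(1)|$ are at most $\|\varphi\|$. For a state $\rho$ we have $\rho_a(1)+\rho_s(1)=1=\|\rho_a\|+\|\rho_s\|$, which forces
$$\rho_a(1)=\|\rho_a\|,\qquad \rho_s(1)=\|\rho_s\|.\tag{3}$$
So $\rho_a$ and $\rho_s$ are multiples of states. It therefore suffices to check (1) for a state $\varphi=\omega_\xi|_X$ that is absolutely continuous or singular.

In the first case $\langle z\xi,\xi\rangle=1$. Equality in Cauchy–Schwarz gives $z\xi=z^*\xi=\xi$, so all three terms of (1) equal $\varphi(y)$. In the second case the same argument applied to $1-z$ gives $z\xi=z^*\xi=0$, so all three terms vanish. This proves (1).

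By (1), $z$ is central, and $\varphi(z^2)=\varphi_a(z)=(\varphi_a)_a(1)=\varphi(z)$ for all $\varphi$. Thus $z$ is a contractive idempotent, hence an orthogonal projection, and (1) shows that $z=z_X$.

Finally, let $\xi$ be a unit vector and $\rho=\omega_\xi|_X$. By (3),
$$\|\rho_s\|=\rho(1-z)=\|(1-z)\xi\|^2,$$
which gives (2). ∎

**Proof of Theorem 1.**

(i)⇒(ii). For every $\xi\in H$, the functionals $\omega_\xi|_A$ and $\omega_\xi|_B$ have the same norm $\|\xi\|^2$. By (i), one is absolutely continuous if and only if the other is. So $z_AH=z_BH$ by (2), that is, $z_A=z_B$.

(ii)⇒(iii). For $\psi\in B^*$ and $x\in A$, formula (1) gives
$$(\psi|_A)_a(x)=\psi(xz_A)=\psi(xz_B)=\psi_a(x).$$

(iii)⇒(i). Let $\psi\in B^*$ be a norm-preserving extension of $\varphi\in\mathrm{AC}(A)$. Then $\varphi=\varphi_a=\psi_a|_A$, so
$$\|\psi_a\|+\|\psi_s\|=\|\psi\|=\|\varphi\|\le\|\psi_a\|.$$
Hence $\psi_s=0$. ∎

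## 3. Proof of Theorem 2

We apply the Lemma to $B$ only, and write $z=z_B$.

**(i)⇒(ii′).** First, $\mathrm{AC}(A)$ is norm closed. Indeed, let $\varphi_n\in\mathrm{AC}(A)$ with $\sum\|\varphi_n\|<\infty$, and choose norm-preserving extensions $\psi_n\in B^*$. By (i) they lie in $\mathrm{AC}(B)$, which is closed because it is the range of a bounded idempotent. Hence $\sum\varphi_n=(\sum\psi_n)|_A$ lies in $\mathrm{AC}(A)$, so this space is complete.

Since $A^{**}=A^{\perp\perp}$, we must show that $\psi(z)=0$ for every $\psi\in B^*$ that annihilates $A$. Write $\psi=\omega_{\zeta,\eta}|_B$ and put $\xi=(1-z)\zeta$. By (1),
$$\langle x\xi,\eta\rangle=\psi(x)-\psi_a(x)=-\psi_a(x)\qquad(x\in A).\tag{4}$$
Let $E$ be the norm closure of $A\xi$. Then $E$ is invariant under $A$. Also $zE=\{0\}$, because $z$ commutes with $A$ and $z\xi=0$.

Let $v$ be the orthogonal projection of $\eta$ onto $E$, and choose $c_n\in A$ with $c_n\xi\to v$. For $x\in A$ we have $xv\in E$, so by (4)
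$$\langle xv,v\rangle=\langle xv,\eta\rangle=\lim_n\langle xc_n\xi,\eta\rangle=-\lim_n\psi_a(xc_n).$$
The convergence is uniform for $\|x\|\le1$, the error being at most $\|v-c_n\xi\|\,\|\eta\|$. Each functional $x\mapsto\psi_a(xc_n)$ is absolutely continuous, since multiplication in $W$ is separately weak-\* continuous. Hence $\omega_v|_A\in\mathrm{AC}(A)$.

By (i), the norm-preserving extension $\omega_v|_B$ is absolutely continuous, so $v=zv$ by (2). As $v\in E$, this gives $v=0$. Thus $\eta$ is orthogonal to $E$, and in particular to $\xi$. Taking $x=1$ in (4),
$$\psi(z)=\psi_a(1)=-\langle\xi,\eta\rangle=0 .$$

**(ii′)⇒(iii′).** For $\varphi\in A^*$ and $x\in A$, define $\varphi_a(x)=\varphi(xz)$. This makes sense because $xz\in A^{**}$. By (1), we have $(\psi|_A)_a=\psi_a|_A$ for every $\psi\in B^*$. Hence $\varphi\mapsto\varphi_a$ is a linear idempotent with range $\mathrm{AC}(B)|_A=\mathrm{AC}(A)$. If $\psi$ is a norm-preserving extension of $\varphi$, then
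$$\|\varphi\|\le\|\varphi_a\|+\|\varphi-\varphi_a\|\le\|\psi_a\|+\|\psi_s\|=\|\varphi\|.$$
So this idempotent is a Lebesgue decomposition of $A$, compatible with that of $B$.

**(iii′)⇒(i).** This is the last step in the proof of Theorem 1. ∎

## 4. Remarks

**The second main result of [CH].** Suppose that $B$ is a C\*-algebra with an open Lebesgue projection, that $A\subset B$ has the Gleason–Whitney property, and that $\chi$ is an absolutely continuous character of $A$. Then [CH, Theorem 5.4] produces a projection $p\in A^{**}$ with $p\le z_B$ and $\chi(p)=1$. Its proof uses Dini's theorem, von Neumann's inequality and the existence of idempotents in compact semigroups.

By Theorem 2 one can simply take $p=z_B$. This one projection works for all absolutely continuous states of $A$. Neither openness of $z_B$ nor self-adjointness of $B$ is needed.

**Ando's theorem.** The inclusion $H^\infty\subset L^\infty(\mathbb T)$ has the Gleason–Whitney property [GW], and the splitting of functionals into normal and singular parts is a Lebesgue decomposition of $L^\infty(\mathbb T)$. Theorem 2 therefore yields Ando's Lebesgue decomposition of $H^\infty$ [A]. This is the deduction envisaged in the introduction of [CH].

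**Subspaces.** The definitions in conditions (i) and (iii) make sense for linear subspaces of a dual space. After their Theorem 4.8, Clouâtre and Hartz ask whether the two conditions remain equivalent in that setting. They do not.

Take $B=W=\ell^\infty$, with the decomposition $B^*=\ell^1\oplus_1c_0^\perp$. Let $A=\mathbb Cu$, where $u=(2,1,1,\dots)$. Every functional on $A$ is a multiple of the first coordinate functional $\delta_1$. So $\mathrm{AC}(A)=A^*$, and $A$ has the trivial Lebesgue decomposition.

Write $\psi\in B^*$ as $c\delta_1+\psi'$, where $\psi'$ depends only on the remaining coordinates. Then
$$\|\psi\|=|c|+\|\psi'\|,\qquad \|\psi|_A\|=\tfrac12|\psi(u)|\le|c|+\tfrac12\|\psi'\|.$$
A norm-preserving extension must therefore have $\psi'=0$, so (i) holds. But a Banach limit is singular on $B$ and restricts to a nonzero absolutely continuous functional on $A$, so (iii) fails.
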